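# White noise turns a nonlinear Neumann condition into a Dirichlet condition

Claude

*Autonomous unpublished manuscript*

We study semilinear stochastic partial differential equations whose nonlinear Neumann condition contains a multiplicative white noise. The noise coefficient depends pointwise on the boundary value of the solution and vanishes at two states, 0 and 1. We prove that the Wong–Zakai approximations converge, in every dimension and for every noise intensity, to the solution of a Dirichlet problem. The Dirichlet datum is deterministic and does not depend on the original Neumann nonlinearity. The proof combines generalized backward doubly stochastic differential equations with a uniqueness theorem for a random boundary layer.

## 1. Introduction

Backward doubly stochastic differential equations (BDSDEs) go back to Pardoux and Peng [13], who used them to represent semilinear stochastic partial differential equations (SPDEs). Pardoux and Zhang [14] represented a nonlinear Neumann condition by an integral against the boundary local time of a reflected diffusion. Boufoussi, Van Casteren and Mrhardy [4] combined the two constructions. In their work, and in the later fully nonlinear theory of Gassiat and Seeger [8], white noise enters the equation but not the boundary condition.

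White noise in the boundary condition was studied by Da Prato and Zabczyk [6] and Sowers [17], and more recently in [12, 16]. These theories do not cover a coefficient that depends pointwise on the boundary value. The obstruction is already visible on a half-line. With additive noise $\dot\beta$, the boundary value would be a multiple of $\int_0^t(t-s)^{-1/2}d\beta_s$, whose variance diverges logarithmically. The multiplicative problem is critical under parabolic scaling, so it also lies outside the subcritical theory of singular SPDEs.

This paper determines the Wong–Zakai limit for coefficients of logistic type. Let $\beta^\epsilon$ be the piecewise linear interpolation of a Brownian motion with step $\epsilon^2$, and consider

$$
\begin{cases}
du^\epsilon+[Lu^\epsilon+f(t,x,u^\epsilon,\sigma^*\nabla u^\epsilon)]\,dt+g(t,x,u^\epsilon)\,\overleftarrow{dB_t}=0,&x\in G,\\[2pt]
\dfrac{\partial u^\epsilon}{\partial n}+h(t,x,u^\epsilon)+\epsilon^{-1}\psi(x,u^\epsilon)+\gamma(x,u^\epsilon)\cdot\dot\beta^\epsilon_t=0,&x\in\partial G,\\[2pt]
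u^\epsilon(T,\cdot)=l .
\end{cases}\tag{1}
$$

The Wong–Zakai problem is the case $\psi=0$. We also allow a divergent reaction term $\psi$, which may have several stable zeros. We show that $u^\epsilon$ converges to the solution of the same SPDE with the boundary condition

$$u(t,x)=m(x),\qquad x\in\partial G.$$

The function $m$ is continuous, deterministic, and independent of $f,g,h,l$. For example, if $\psi=0$ and $\gamma$ is any nonzero multiple of $u(1-u)$, the limiting condition is $u=1/2$.

To our knowledge, no limit theorem was previously available for (1). Rapid boundary perturbations of bounded amplitude lead to an averaged Neumann condition [7]. The linear problem on a half-line is a marginal pinning model, whose scaling limits are obtained by sending the noise intensity to zero logarithmically [5, 18]. The closest phenomenon is the boundary triviality found by Gerencsér and Hairer [9], in which Neumann approximations of the $\Phi^4_3$ equation converge to the Dirichlet solution. There the equation is subcritical, and the effect comes from an explicit divergent Robin coefficient.

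In (1), rescaling near the boundary leaves no small parameter. One obtains a nonlinear random system whose past acts on time $t$ through a flux of order $t^{-1/2}$, and one must show that this system forgets its past. This is the borderline rate for chains with infinite memory. Berger, Conache, Johansson and Öberg [3] prove uniqueness at this rate when the constant is small enough, and conjecture that it can fail for large constants. We obtain uniqueness for our system without any smallness assumption.

Several ideas in the proof have precedents. Offsetting a boundary effect by shifting the noise is the idea of Aizenman and Wehr [1]. We average such shifts using the second moment argument of multiplicative chaos [10]. Our passage between scales uses Pliss's lemma [15] and a renewal argument akin to that of [3]. The repulsion from 0 and 1 corresponds to pinning by centred disorder [2].

Section 2 gives the assumptions and the results. Section 3 treats the boundary layer. Section 4 proves convergence to the Dirichlet problem.

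## 2. Generalized BDSDEs with boundary noise

### 2.1. Notation and assumptions

Let $W,B,\beta$ be independent finite-dimensional Brownian motions, with $\beta$ indexed by $\mathbb R$. The points of $T+\epsilon^2\mathbb Z$ are called *grid times*, and $\beta^\epsilon$ interpolates $\beta$ linearly between them. We write $\langle\zeta\rangle=(1+|\zeta|^2)^{1/2}$. Positive constants $c,C$ may change from line to line.

Let $G=\{\phi>0\}\subset\mathbb R^d$ be a bounded domain, where $\phi\in C^2_b(\mathbb R^d)$, $\partial G=\{\phi=0\}$, and $\nabla\phi$ is the inward unit normal on $\partial G$. Put $L=\frac12\operatorname{tr}(\sigma\sigma^*D^2)+b\cdot\nabla$. All coefficients are deterministic.

**(H1)** The functions $\sigma,b$ are Lipschitz, and $a(x):=|\sigma^*(x)\nabla\phi(x)|>0$ on $\partial G$.

**(H2)** The functions $f,g,h$ are continuous, and Lipschitz in $(x,y,z)$ uniformly in $t$. The function $l:\overline G\to(0,1)$ is continuous. Moreover,
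$$f(t,x,0,0)\ge0\ge f(t,x,1,0),\quad h(t,x,0)\ge0\ge h(t,x,1),\quad g(t,x,0)=g(t,x,1)=0.$$

**(H3)** The functions $\gamma,\psi$ are $C^1$ on $\overline G\times[0,1]$ and vanish for $y\notin(0,1)$. There are $c_0>0$ and unit vectors $e(x)$ such that, for $x\in\partial G$ and $y\in[0,1]$,
$$e(x)\cdot\gamma(x,y)\ge c_0\,y(1-y),\qquad \partial_y\psi(x,0)\ge0,\qquad\partial_y\psi(x,1)\ge0.$$

The operator $L$ may be degenerate, except in the normal direction at the boundary. The hypotheses are preserved by the change of unknown $y\mapsto1-y$.

### 2.2. The equations and the main results

Let $(X,k)$ be the reflected diffusion of [11], started from $x$ at time $t$:
$$dX_s=b(X_s)ds+\sigma(X_s)dW_s+\nabla\phi(X_s)dk_s .$$
The variable $k_T$ has all exponential moments [14]. Put $h^\epsilon=h+\epsilon^{-1}\psi+\gamma\cdot\dot\beta^\epsilon$ and consider

$$
\begin{aligned}
Y^\epsilon_s=l(X_T)&+\int_s^Tf(r,X_r,Y^\epsilon_r,Z^\epsilon_r)\,dr+\int_s^Th^\epsilon(r,X_r,Y^\epsilon_r)\,dk_r\\
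&+\int_s^Tg(r,X_r,Y^\epsilon_r)\,\overleftarrow{dB_r}-\int_s^TZ^\epsilon_r\,dW_r .
\end{aligned}\tag{2}
$$

For each fixed path of $\beta$, the coefficients are Lipschitz. By [4, Theorem 2.1], equation (2) has a unique square-integrable solution, measurable at time $s$ with respect to $\mathcal F^W_s\vee\mathcal F^B_{s,T}$. The probabilistic solution of (1) is $u^\epsilon(t,x)=Y^\epsilon_t$.

We use the Itô formula of [4, Lemma 2.3], in which the second-order term of the backward integral has the opposite sign to the usual one. Applied to $e^{\mu(s+k_s)}((Y^\epsilon_s)^-)^2$ with $\mu$ large, it gives $Y^\epsilon\ge0$. Likewise $Y^\epsilon\le1$.

We take a jointly measurable version of $u^\epsilon$. Uniqueness and the strong Markov property of $X$ give, as usual,
$$Y^\epsilon_\tau=u^\epsilon(\tau,X_\tau)\tag{3}$$
for stopping times $\tau$ of $W$. At a grid time $t$, the field $u^\epsilon(t,\cdot)$ depends only on the increments of $(B,\beta)$ after $t$.

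The Dirichlet datum comes from a problem on the half-line. Fix $x\in\partial G$, let $(\xi_n)_{n\in\mathbb Z}$ be independent standard Gaussian vectors, and put
$$F(y,\zeta)=a(x)\big(\psi(x,y)+\gamma(x,y)\cdot\zeta\big).$$
The *boundary layer equation* is
$$\partial_tU=\tfrac12\partial_z^2U\quad(z>0),\qquad \partial_zU(t,0)+F(U(t,0),\xi_{\lfloor t\rfloor})=0.\tag{4}$$
Call a measurable $U_0:\mathbb R_+\to[0,1]$ *admissible* if it is neither a.e. 0 nor a.e. 1.

**Theorem 2.1.** *There is a solution $U^*_x$ of (4) on $\mathbb R\times\mathbb R_+$ with the following property. For every admissible $U_0$, the solution started from $U_0$ at time $-N$ converges to $U^*_x$ as $N\to\infty$ through the integers, almost surely and locally uniformly. Moreover, almost surely,*
$$\lim_{z\to\infty}U^*_x(0,z)=m(x):=\mathbb E\int_0^1U^*_x(t,0)\,dt\in(0,1).$$

Let $\tau$ be the minimum of $T$ and the hitting time of $\partial G$ by $X$. Put
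$$\Xi=m(X_\tau)1_{\{\tau<T\}}+l(X_T)1_{\{\tau=T\}}.$$
By [13], there is a unique solution of
$$Y_s=\Xi+\int_s^T1_{\{r<\tau\}}\Big[f(r,X_r,Y_r,Z_r)\,dr+g(r,X_r,Y_r)\,\overleftarrow{dB_r}\Big]-\int_s^TZ_r\,dW_r.\tag{5}$$
Then $u(t,x)=Y_t$ is the probabilistic solution of the SPDE in (1) with terminal value $l$ and Dirichlet datum $m$.

A *boundary sequence* consists of grid times $t_\epsilon\to t_0<T$ and points $x_\epsilon\to x_0\in\partial G$ such that $\phi(x_\epsilon)/(a(x_0)\epsilon)\to z\in[0,\infty)$.

**Theorem 2.2.** *Assume (H1)–(H3). Then $m$ is continuous on $\partial G$, and the following hold as $\epsilon\to0$.*

(i) *For every $(t,x)\in[0,T)\times G$, we have $u^\epsilon(t,x)\to u(t,x)$ in $L^2$.*

(ii) *Along every boundary sequence, $u^\epsilon(t_\epsilon,x_\epsilon)-U^*_{x_0}(0,z)\to0$ in $L^2$. Here $U^*_{x_0}$ is driven by*
$$\xi_{-1-j}=\epsilon^{-1}\big(\beta_{t_\epsilon+(j+1)\epsilon^2}-\beta_{t_\epsilon+j\epsilon^2}\big),\qquad j\ge0.$$

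**Remark 2.1.** Suppose that $\gamma(x,1-y)=\gamma(x,y)$ and $\psi(x,1-y)=-\psi(x,y)$. Then $1-U$ solves (4) with noise $-\xi$, so $m(x)=1/2$.

**Remark 2.2.** We do not claim that $m$ is the same for other approximations of $\beta$. Also, (H3) excludes counterterms with negative slope at 0 or 1, such as an Itô correction $-C\gamma\cdot\partial_y\gamma$.

## 3. The boundary layer equation

In this section $x$ is fixed and omitted, and the factor $a(x)$ is absorbed into $\psi,\gamma,c_0$. Starting times are integers, and $k$ denotes an integer index.

### 3.1. Preliminaries and definitions

Let $\rho$ be reflected Brownian motion on $\mathbb R_+$, with regulator $\ell$ and semigroup $P_t$. Let $P^D_t$ be the semigroup killed at 0. Put
$$p_t(z)=(2\pi t)^{-1/2}e^{-z^2/2t},\qquad H(t,z)=\frac zt\,p_t(z).$$
Thus $\mathbb E_z\,d\ell_t=p_t(z)dt$, and $H(\cdot,z)$ is the density of the hitting time of 0. The solution of (4) started from $U_0$ at time $s$ is defined by
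$$U(t,z)=P_{t-s}U_0(z)+\int_s^tp_{t-r}(z)F(v(r),\xi_{\lfloor r\rfloor})\,dr,\qquad v=U(\cdot,0).\tag{6}$$

This Volterra equation has a unique solution. Writing $F=(F/v)v$ and using the Feynman–Kac formula, we see that $U>0$ for $t>s$ unless $U_0=0$ a.e. The same holds for $1-U$.

Decomposition at the hitting time of 0 gives
$$U(t,z)=P^D_{t-s}U_0(z)+\int_s^tH(t-r,z)v(r)\,dr\tag{7}$$
and
$$v=\mathcal K\big(J+F(v,\xi)\big),\qquad \mathcal Kq(t)=\int_s^t\frac{q(r)\,dr}{\sqrt{2\pi(t-r)}}.\tag{8}$$
Here $J(t)=2\int_0^\infty H(t-s,z)U_0(z)dz\le(t-s)^{-1/2}$ is the *incoming flux*.

A *history* at time $s$ is a measurable function $\omega:(-\infty,s)\to[0,1]$. Its *continuation* equals $\omega$ before $s$. After $s$, it is the trace of the solution with datum $\int_0^\infty H(r,z)\omega(s-r)dr$. By (7), restarting a continuation at a later time does not change it. Since
$$2\int_0^\infty H(t,z)H(r,z)\,dz=(2\pi)^{-1/2}(t+r)^{-3/2},$$
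the incoming flux of a history is
$$J[\omega](t)=\frac1{\sqrt{2\pi}}\int_{-\infty}^s(t-r)^{-3/2}\omega(r)\,dr.\tag{9}$$
For any trace $v$, we write $w_n=\int_n^{n+1}v$.

**Lemma 3.1.** *On a bounded interval, let $\mathsf d=\mathcal Kq$, where $|q(r)|\le C(r-s)^{-1/2}$. If $q=j+\mathsf a\mathsf d$ with $\mathsf a$ bounded, then*
$$\mathsf d(t)=\mathbb E_0\int_0^{t-s}j(t-r)\exp\Big(\int_0^r\mathsf a(t-r')\,d\ell_{r'}\Big)d\ell_r.\tag{10}$$
*In particular, $q\ge-C|\mathsf d|$ implies $\mathsf d\ge0$.*

*More generally, suppose that $\mathsf d_k=\mathcal Kq_k$ and $q_k\ge-C|\mathsf d_k|-o_k$, where $0\le o_k(r)\le C(r-s)^{-1/2}$ and $o_k\to0$ pointwise. Then $\liminf_k\mathsf d_k\ge0$.*

**Proof.** Iterating $\mathsf d=\mathcal Kj+\mathcal K(\mathsf a\mathsf d)$ gives the same series as expanding the exponential in (10). The resulting kernel is nonnegative and bounded by $C(t-r)^{-1/2}$. For the last two assertions, take $\mathsf a=-C\operatorname{sgn}\mathsf d$ and use dominated convergence. □

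For an admissible datum, let $v^k$ denote the trace of the solution started at time $-k$.

### 3.2. Repulsion from the states 0 and 1

**Lemma 3.2.** *There are $\theta\in(0,1/2)$ and random variables $D_n,\Theta_n\ge1$ with finite moments of all orders, given by fixed functions of $(\xi_{n-1},\xi_{n-2},\dots)$, with the following properties.*

(a) *If a history at time $s$ has $w_{s-1}\ge\theta$, then for each $n\ge s$ its continuation has $w_j\ge\theta$ for some $j\in[n-D_n,n)$. The continuation of any nonzero history almost surely has $w_j\ge\theta$ for some $j\ge s$.*

(b) *If a history is at least $1/2$ on $[s-1,s)$, its continuation satisfies $v\ge1/(\Theta_n\langle\xi_n\rangle)$ on $(n,n+1]$ for all $n\ge s$.*

(c) *Almost surely, for every $n$ and all large $k$,*
$$\min(v^k,1-v^k)\ge\frac1{\Theta_n\langle\xi_n\rangle}\quad\text{on }(n,n+1].$$

**Proof.** *Step 1: a Lyapunov inequality.* Consider a nonzero solution and an integer $n$ larger than its starting time. Put
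$$y=\log U,\qquad q=F(v,\xi)/v,\qquad q_n=\psi'(0)+\gamma'(0)\cdot\xi_n.$$
Given $\kappa>0$, we can choose $\theta$ so that $w_n<\theta$ implies $\int_n^{n+1}|q-q_n|\le\kappa\langle\xi_n\rangle$.

By (6), $\partial_zU$ is locally bounded and attains its boundary value at noninteger times. Hence, for Lipschitz $\chi$ with bounded support in $z$,
$$\frac d{dt}\int\chi y\,dz=\int\chi_ty\,dz+\tfrac12\chi(t,0)q-\tfrac12\int\chi_zy_z\,dz+\tfrac12\int\chi y_z^2\,dz.\tag{11}$$

Let $E_n=\int_n^{n+1}\int_0^1y_z^2\,dz\,dt$. First take $\chi=\chi_1(t-n)\chi_2(z)$. Here $\chi_1$ is supported in $(0,1)$ and has integral 1, while $\chi_2$ is supported in $[0,1]$, has integral 0 and satisfies $\chi_2(0)=1$. Since $|\int\chi_2y|\le C\|y_z\|_{L^2(0,1)}$, integrating (11) gives, when $w_n<\theta$,
$$|q_n|\le C(E_n^{1/2}+E_n)+C\kappa\langle\xi_n\rangle.$$
It follows that $E_n\ge c\min(1,q_n^2)-C\kappa\langle\xi_n\rangle$.

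Next take $\chi=\varphi^2$, where $\varphi=1$ on $[0,1]$ and decreases linearly to 0 on $[1,1+R]$. Put
$$V_n=-\int\varphi^2y(n,z)\,dz\ge0.$$
Using $|\varphi\varphi'y_z|\le\frac14\varphi^2y_z^2+\varphi'^2$, we obtain
$$w_n<\theta\quad\Longrightarrow\quad V_{n+1}\le V_n-r_n,\tag{12}$$
where
$$r_n=\tfrac12q_n+c\min(1,q_n^2)-C\kappa\langle\xi_n\rangle-R^{-1}.$$
The $r_n$ are independent and identically distributed. Since $\mathbb Eq_n\ge0$ and $\gamma'(0)\ne0$, we can fix $\kappa$ small and $R$ large so that $\mathbb Er_n>0$. This also fixes $\theta$.

*Step 2: return times.* If $w_j\ge\theta$, then (7) gives $U(j+2,z)\ge cz$ on $[0,1+R]$. Thus $V_{j+2}\le C_*$ for a constant $C_*$. Define
$$D_n=2+\sup\{i\ge0:\ r_{n-i}+\dots+r_{n-1}\le C_*\}.$$
By Chernoff's bound, $D_n$ has an exponential tail. If $j<n$ is the last index with $w_j\ge\theta$, summing (12) gives $n-j\le D_n$.

For any nonzero datum, the first term of (7) bounds $V$, one step after the start, by a constant depending only on the datum. The law of large numbers and (12) now complete (a). They also show that, for fixed $n$ and large $k$, the trace $v^k$ has an index $j<n-1$ with $w_j\ge\theta$.

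*Step 3: pointwise bounds.* In case (b) with $n>s$, and in case (c), restart at time $n-1$. By Step 2 and (9), the incoming flux is at least $cD_{n-1}^{-3/2}$ on $(n-1,n+1]$. On this interval $F\ge-Av$, where $A=C\langle\xi_{n-1}\rangle\langle\xi_n\rangle\ge1$. Formula (10) gives, on $(n,n+1]$,
$$v\ge cD_{n-1}^{-3/2}\,\frac{\mathbb E_0(1-e^{-A\ell_1})}A\ge\frac c{D_{n-1}^{3/2}A}.$$

In case (b) with $n=s$, the datum is at least $c$ on $(0,1]$. The Feynman–Kac formula and Brownian scaling give
$$v\ge c\,\mathbb E_0[e^{-A\ell_1};\rho_1\le1]\ge c/A.$$
We may therefore take $\Theta_n=CD_{n-1}^{3/2}\langle\xi_{n-1}\rangle$. To finish (c), replace it by its maximum with the corresponding variable for $1-v$. □

### 3.3. Shifts of the noise

Fix two admissible data. Let $v^+=\limsup_kv^k$ for the first, and $v^-=\liminf_kv^k$ for the second. These functions are defined for every sequence $\xi$. They commute with integer time shifts, and their values before time $n$ depend only on $(\xi_i)_{i<n}$. Birkhoff's theorem therefore applies to them, with means
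$$m^\pm=\mathbb E\int_0^1v^\pm.$$
By Lemma 3.2(c), $0<m^\pm<1$. Our goal is to prove $m^-\ge m^+$.

Put $A=4\mathbb E\Theta_0^4$. By the maximal ergodic inequality, the event
$$\mathcal E=\{\Theta_0^4+\dots+\Theta_n^4\le A(n+1)\text{ for all }n\ge0\}$$
has probability at least $3/4$. Let $\hat\Theta_n=\Theta_n$ if the inequalities defining $\mathcal E$ hold up to index $n$, and $\hat\Theta_n=0$ otherwise. Given $\delta_0,K'>0$ and an integer $N$, define
$$\hat\xi_n=\xi_n-\eta_n\langle\xi_n\rangle e,\qquad \eta_n=\Big(\frac{\delta_0}{\sqrt{n+1}}+\frac{K'}{\sqrt N}\Big)\hat\Theta_n\qquad(0\le n<N).\tag{13}$$
For all other $n$, put $\hat\xi_n=\xi_n$.

The sum $\sum\eta_n^2$ can be of order $\log N$, so a direct change of measure is too expensive. We average over the starting point of the shift instead.

**Lemma 3.3.** *There is $\delta_0>0$ such that, for every $K'$,*
$$\frac1N\int_0^Nv^+(t;\hat\xi)\,dt\longrightarrow m^+\quad\text{in probability as }N\to\infty.$$

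**Proof.** For $0\le\eta\le1/2$, the map $\zeta\mapsto\zeta-\eta\langle\zeta\rangle e$ is a diffeomorphism. The image of the standard Gaussian law has a relative density $\pi_\eta$ satisfying $|\log\pi_\eta(\zeta)|\le C\eta\langle\zeta\rangle^2$. Hence there is $\eta_*>0$ such that $\|\pi_\eta-1\|_2\le C\eta$ for $\eta\le\eta_*$. Consequently,
$$\mathbb E[\pi_\eta\pi_{\eta'}]\le1+C\eta\eta'\qquad(\eta,\eta'\le\eta_*).\tag{14}$$
Since $\hat\Theta_n\le(A(n+1))^{1/4}$, all $\eta_n$ are at most $\eta_*$ when $\delta_0$ is small and $N$ is large.

For $0\le s<N$, let $\xi^s$ be obtained by applying (13) with origin $s$ instead of 0. The map $\xi\mapsto\xi^s$ is a triangular bijection. The law of $\xi^s$ thus has density
$$\Pi_s=\prod_n\pi_{\eta^s_n}(\xi_n),$$
where the predictable coefficient $\eta^s_n$ is evaluated at the preimage of $\xi$. For every sequence, the first $i$ truncated factors $\hat\Theta$ in these coefficients have fourth powers summing to at most $Ai$.

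Let $\Delta=s'-s\ge0$. By Hölder's inequality, the indices with $2^j\le n-s'+1<2^{j+1}$ contribute to $\sum_n\eta^s_n\eta^{s'}_n$ at most
$$\sqrt{2A}\,\Big(\delta_0+K'\sqrt{\frac{2^j+\Delta}N}\Big)^2\Big(\frac{2^j}{2^j+\Delta}\Big)^{1/4}.$$
Summing separately over $2^j\le\Delta$ and $\Delta<2^j\le N$ gives the deterministic bound
$$\sum_n\eta^s_n\eta^{s'}_n\le C_{K'}+C\delta_0^2\log\frac N{1+\Delta},$$
where $C$ does not depend on $K'$. By (14) and successive conditioning, we can choose $\delta_0$ independently of $K'$ so that
$$\mathbb E[\Pi_s\Pi_{s'}]\le C_{K'}\Big(\frac N{1+|s-s'|}\Big)^{1/2}.$$
Therefore $N^{-1}\sum_s\Pi_s$ is bounded in $L^2$.

Fix $\iota>0$. Let $\mathcal B_N$ be the event that $|N^{-1}\int_s^{s+N}v^+-m^+|>\iota$ for some $0\le s<N$. Birkhoff's theorem gives $\mathbb P(\mathcal B_N)\to0$. By stationarity and the Cauchy–Schwarz inequality,
$$\mathbb P\Big(\Big|\frac1N\int_0^Nv^+(t;\hat\xi)\,dt-m^+\Big|>\iota\Big)\le\frac1N\sum_s\mathbb P(\xi^s\in\mathcal B_N)\le C_{K'}\mathbb P(\mathcal B_N)^{1/2}.\qquad\square$$

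### 3.4. Uniqueness of the boundary layer

**Lemma 3.4.** *Let $\theta'>0$, $\iota\in(0,1)$ and $n\ge1$. There is an event of positive probability, depending on $\xi_0,\dots,\xi_n$, on which the continuation of every history at time 0 with $w_{-1}\ge\theta'$ is at least $1-\iota$ on $[1,n+1]$.*

**Proof.** By (9), $J\ge\mu$ on $(0,n+1]$ for some $\mu=\mu(\theta',n)>0$. The function $\underline v=(1-\iota)\min(t,1)$ equals $\mathcal K\underline q$, where $\underline q$ is a multiple of $\sqrt t-\sqrt{(t-1)^+}$.

If $|\xi_i-\Lambda e|\le1$ for $0\le i\le n$, then $F(y,\xi_i)\ge(c_0\Lambda-C)y(1-y)$. We have $\underline q\le\mu$ near $t=0$, and $\underline v(1-\underline v)$ is bounded below elsewhere. Thus $\underline q\le\mu+F(\underline v,\xi)$ for large $\Lambda$. Lemma 3.1 gives $v\ge\underline v$. □

Fix $0<\delta<\min(m^+,c_0\delta_0/8)$ with $1/\delta$ an integer. An integer time $n$ is called *$M$-good* for a trace if
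$$w_{n-i}+\dots+w_{n-1}\ge(m^+-\delta)i\qquad(1\le i\le M).$$
The essential point of the next lemma is that $p_*$ does not depend on $K$.

**Lemma 3.5.** *There is $p_*>0$ such that the following holds for every integer $K\ge1$ and all $M\ge M_0(K)$. If 0 is $M$-good for a history, then, with probability at least $p_*$, its continuation has a $KM$-good time in $[0,3KM/\delta]$.*

**Proof.** *Step 1: preparing the history.* By Birkhoff's theorem and Lemma 3.2(c), we can choose an integer $n_0\ge2/\delta$, and then $0<\iota<\min(\frac12,1-m^+)$, so that
$$\mathcal A=\Big\{\int_{-r}^0v^+\le(m^++\delta)r\text{ for all }r\ge n_0,\quad v^+\le1-\iota\text{ on }[-n_0,0]\Big\}$$
has probability at least $3/4$.

Apply Lemma 3.4 with $\theta'=m^+-\delta$ and $n=n_0$, and move the origin to $n_0+1$. With a probability $p_1>0$ independent of $K$ and $M$, we obtain a history $\omega$ such that
$$\omega\ge1-\iota\ \text{ on }[-n_0,0),\qquad\int_{-r}^0\omega\ge(m^+-\delta)r-2\quad(r\le M).$$
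Fix any such $\omega$, and let $v$ be its continuation. It depends only on $(\xi_n)_{n\ge0}$. Adjoin fresh independent variables $(\xi_n)_{n<0}$, and construct $v^+$ and $\Theta$ from the full sequence.

*Step 2: comparing the incoming fluxes.* Put $I(r)=\int_{-r}^0(v^+-\omega)$. On $\mathcal A$, we have $I(r)\le0$ for $r\le n_0$ and $I(r)\le3\delta r$ for $r\le M$. Always $I(r)\le r$. Integration by parts in (9) gives, on $\mathcal A$,
$$J[v^+](t)-J[\omega](t)=\frac3{2\sqrt{2\pi}}\int_0^\infty\frac{I(r)\,dr}{(t+r)^{5/2}}\le\frac{4\delta}{\sqrt{t+1}}+\frac2{\sqrt M}.\tag{15}$$

*Step 3: compensating by the noise.* Use (13) with
$$N=2KM/\delta,\qquad K'=4\sqrt{2K/\delta}\,/c_0.$$
Let $\hat v^k=v^k(\cdot\,;\hat\xi)$, with the datum that defines $v^+$. Lemma 3.1 gives $\hat v^k\le v^k$, and the two traces agree before time 0.

Let $J^k$ be their incoming flux on restarting at 0. The contribution of the initial datum to $J^k$ is at most $k^{-1/2}$. Hence $\limsup_kJ^k\le J[v^+]$ by (9) and Fatou's lemma.

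Put $\mathsf d_k=v-\hat v^k$. By (H3) and Lemma 3.2(b),(c), for large $k$ and $t\in(n,n+1)\subset(0,N)$,
$$e\cdot\gamma(\hat v^k)\ge\frac{c_0}2\big(\min(v,1-v^k)-|\mathsf d_k|\big)\ge\frac{c_0}2\Big(\frac1{\Theta_n\langle\xi_n\rangle}-|\mathsf d_k|\Big).$$
On $\mathcal E$, it follows that
$$F(v,\xi_n)-F(\hat v^k,\hat\xi_n)\ge-C|\mathsf d_k|+\frac{4\delta}{\sqrt{n+1}}+\frac2{\sqrt M},$$
with a finite random $C$ independent of $k$. The last two terms cover the deficit (15). By (8) and Lemma 3.1,
$$v\ge v^+(\cdot\,;\hat\xi)\quad\text{on }(0,N]$$
on the event $\mathcal A\cap\mathcal E$, which has probability at least $1/2$. Lemma 3.3 now gives, for large $M$ and uniformly in $\omega$,
$$\mathbb P\Big(\int_0^Nv\ge(m^+-\delta/2)N\Big)\ge\frac14.$$

*Step 4: finding a good time.* On this last event, the sums $\Sigma_n=\sum_{0\le i<n}(w_i-m^++\delta)$ satisfy $\Sigma_N\ge KM$. Their increments are at most 1. A maximizer $n$ of $\Sigma$ on $[0,N]$ therefore satisfies $n\ge KM$, and it is $KM$-good. Finally, $n_0+1+N\le3KM/\delta$ for large $M$. Take $p_*=p_1/4$. □

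**Proof of Theorem 2.1.** Put $Q=6/\delta$. Let $\varrho(M)$ be the infimum, over histories with $w_{-1}\ge\theta$, of the probability of an $M$-good time in $[0,QM]$. By Lemma 3.4, $\varrho(M)>0$.

Fix an integer $K_0\ge2/p_*$ and put $K=4K_0$. Start from a history with $w_{-1}\ge\theta$. Let $\tau_M$ be the first nonnegative $M$-good time, and put $q=\mathbb P(\tau_M\le2K_0QM)$.

Let $M$ be large and $0\le j<K_0$. By Lemma 3.2(a), with probability at least $3/4$ there is $n\in(2jQM,(2j+1)QM]$ with $w_{n-1}\ge\theta$. Restarting at the first such $n$ gives
$$\mathbb P\big(2jQM<\tau_M\le(2j+2)QM\big)\ge\varrho(M)\big(\tfrac34-q\big).$$
Summing over $j$, we find $q\ge\min\{\frac14,\frac12K_0\varrho(M)\}$. Applying Lemma 3.5 at $\tau_M$ then yields
$$\varrho(KM)\ge\min\{p_*/4,\ \varrho(M)\}.$$
Thus $\varrho(M_i)\ge c>0$ along a sequence $M_i=K^iM_0$.

Fatou's lemma and Lemma 3.1 show, as in Step 3 above, that $v^-$ dominates the continuation of its own history at time 0. This history is nonzero. By Lemma 3.2(a), its continuation reaches a time $n$ with $w_{n-1}\ge\theta$ almost surely. Hence, for large $i$, with probability at least $c/2$ there is $n\in[0,2QM_i]$ such that
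$$\frac1{M_i}\int_{n-M_i}^nv^-\ge m^+-\delta.$$
By Birkhoff's theorem, these averages converge to $m^-$ almost surely, uniformly over such $n$. So $m^-\ge m^+-\delta$. Letting $\delta\to0$ gives $m^-\ge m^+$.

Taking the two data equal, we conclude that almost surely $v^k$ converges for a.e. $t$ to a limit $v^*$. Taking them different, we see that the mean $m$ of $v^*$ does not depend on the datum. Ordered data have ordered limits with equal means, hence equal limits. Any admissible $U_0$ is comparable with $U_0/2$, which is comparable with the constant $1/2$. So $v^*$ does not depend on the datum.

By (7), the solutions converge for $z>0$ to
$$U^*(t,z)=\int_0^\infty H(r,z)v^*(t-r)\,dr.\tag{16}$$
By (6), they are locally equicontinuous up to $z=0$. The convergence is therefore locally uniform, and $U^*$ solves (4). Finally, $H(r,z)=z^{-2}H(r/z^2,1)$, so Birkhoff's theorem gives $U^*(0,z)\to m$. □

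## 4. Generalized BDSDEs and convergence to the Dirichlet problem

### 4.1. Reflected diffusions near the boundary

For a grid time $t$, put
$$s_j=t+j\epsilon^2,\qquad\zeta_j=\epsilon^{-1}(\beta_{s_{j+1}}-\beta_{s_j}),\qquad\hat W_r=\epsilon^{-1}(W_{t+\epsilon^2r}-W_t).$$
Only joint laws matter along a boundary sequence. We may therefore realize $\hat W$ and $\zeta$ so that they do not vary with $\epsilon$. Write $a_0=a(x_0)$ and
$$\rho^\epsilon_r=\frac{\phi(X_{t+\epsilon^2r})}{a_0\epsilon},\qquad\ell^\epsilon_r=\frac{k_{t+\epsilon^2r}}{a_0\epsilon}.$$
Itô's formula gives
$$d\rho^\epsilon=a_0^{-1}\big[\epsilon L\phi(X)\,dr+\sigma^*\nabla\phi(X)\cdot d\hat W\big]+d\ell^\epsilon.$$

This is a one-dimensional Skorokhod problem. For fixed $N$, its explicit solution shows that $\ell^\epsilon_N$ has Gaussian tails, uniformly in $\epsilon$. Hence $X$ moves by $O(\epsilon)$ in $L^2$ before $s_N$. Continuity of the Skorokhod map then gives
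$$(\rho^\epsilon,\ell^\epsilon)\to(\rho,\ell)\quad\text{uniformly on }[0,N],\text{ in }L^2,\tag{17}$$
where $\rho$ is reflected Brownian motion started at $z$.

To bound $u^\epsilon$ from below, we steer $X$ towards the boundary when the noise is favourable. Put
$$\lambda=\partial_y\gamma(\cdot,0),\qquad\nu=\sigma^*\nabla\phi/a,\qquad\chi_j=1_{\{\phi(X_{s_j})\le\epsilon\}}.$$
For $\alpha_0,\kappa\in(0,1)$ and $s\in[s_j,s_{j+1})$, define
$$\alpha_s=-\epsilon^{-1}\alpha_0\chi_j\operatorname{sgn}\big(\lambda(X_{s_j})\cdot\zeta_j\big)\,\nu(X_{s_j}),$$
$$dS_s=\epsilon^{-1}\big(\lambda(X_s)\cdot\zeta_j-\kappa\langle\zeta_j\rangle\big)dk_s-|\alpha_s|^2ds,\qquad S_t=0.$$

Let $\mathbb Q$ be the Girsanov measure under which $W$ has drift $\alpha$. Under $\mathbb Q$, the law of $(B,\beta)$ is unchanged and $B$ is independent of $(W,\beta)$. The increments of $(B,\beta)$ after $s_j$ are independent of
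$$\mathcal H_j=\mathcal F^W_{s_j}\vee\sigma(\zeta_i:0\le i<j).$$

**Lemma 4.1.** *There are $\alpha_0,\kappa,\mu,c_2,C>0$ such that, for small $\epsilon$, all grid times $t$, all $x\in\overline G$ and all $N$ with $s_N\le T$,*
$$\mathbb E^{\mathbb Q}\sup_{t\le s\le T}e^{-\mu S_s}\le C,\qquad\mathbb E^{\mathbb Q}\exp\Big(-\mu S_{s_N}+c_2\sum_{j<N}\chi_j\Big)\le C.\tag{18}$$

**Proof.** Put
$$\Lambda_j=\epsilon^{-1}(k_{s_{j+1}}-k_{s_j}),\qquad q_j=\chi_j+\mathbb Q(\chi_{j+1}=1\mid\mathcal H_j).$$
We first note that
$$\mathbb Q(\Lambda_j>r\mid\mathcal H_j,\zeta_j)\le Cq_je^{-r^2/C}\qquad(r>0).$$
If $\chi_j=1$, this follows from Skorokhod's formula. If $\chi_j=0$, there is no control in this step, and we apply that formula at the first visit to the boundary. After such a visit, $\phi(X)$ stays below $\epsilon$ for a time $\epsilon^2$ with probability at least $c$, by (17) and compactness of $\partial G$. So a visit has conditional probability at most $Cq_j$.

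Let $O_j=\chi_j+\chi_{j+1}+\langle\zeta_j\rangle\Lambda_j$. The oscillation of $S$ on the $j$th step is at most $CO_j$. By the preceding estimate, there is $\mu_0>0$ such that
$$\mathbb E^{\mathbb Q}[e^{\mu_0O_j}-1\mid\mathcal H_j]\le Cq_j.\tag{19}$$

Next consider the gain $\epsilon^{-1}\int_{s_j}^{s_{j+1}}\lambda(X)\cdot\zeta_j\,dk$. If $\chi_j=0$, its conditional mean given $\mathcal H_j$ is zero, because the path in this step is independent of $\zeta_j$. If $\chi_j=1$, then along any boundary sequence of starting points its mean tends to
$$\tfrac12a_0\,\mathbb E|\lambda(x_0)\cdot\zeta_0|\;\mathbb E(\ell^--\ell^+),\qquad\ell^\pm=\sup_{r\le1}(z+\mathsf w_r\pm\alpha_0r)^-.$$
Here $\mathsf w$ is a standard Brownian motion and $z\le1/a_0$.

We always have $\ell^-\ge\ell^+$. On the event $\{\inf_{r\le1/2}\mathsf w_r\ge-1,\ \mathsf w_1\le-z-3\}$, the difference is at least $\alpha_0$. Also $|\lambda(x_0)|\ge c_0$. By compactness, the mean gain is at least $c\alpha_0-o(1)$, uniformly in the starting point. The cost of the control is $\alpha_0^2$. Fix $\alpha_0$ so that, for small $\epsilon$, the mean gain exceeds the cost by at least a constant $2c_1>0$.

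Put $\tilde S_j=S_{s_j}+c_1\chi_j$. For small $\kappa$,
$$\mathbb E^{\mathbb Q}[\tilde S_{j+1}-\tilde S_j\mid\mathcal H_j]\ge(c_1-C\kappa)q_j\ge\tfrac12c_1q_j.$$
By (19) and Taylor's formula, for small $\mu$ there is $c_2>0$ such that
$$\mathbb E^{\mathbb Q}\big[e^{-\mu(\tilde S_{j+1}-\tilde S_j)}\mid\mathcal H_j\big]\le1-c_2q_j.$$
This gives the second bound in (18). It also gives $\mathbb E^{\mathbb Q}\sum_jq_je^{-\mu\tilde S_j}\le1/c_2$. The first bound now follows from (19) and
$$\sup_se^{-\mu S_s}\le1+\sum_je^{-\mu S_{s_j}}\big(e^{C\mu O_j}-1\big).\qquad\square$$

### 4.2. Identification of the boundary layer

In this subsection we write $(Y,Z)$ for $(Y^\epsilon,Z^\epsilon)$.

**Lemma 4.2.** *For each $x_0\in\partial G$ there is a measurable function $\underline U(z;\zeta)\in[0,1/2]$, almost surely positive for a.e. $z$, such that*
$$\mathbb E\big(\underline U(z;\zeta)-u^\epsilon(t_\epsilon,x_\epsilon)\big)^+\to0$$
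*along every boundary sequence at $x_0$ with $z\ne1/a_0$.*

**Proof.** By (H2) and (H3), there is $0<\theta_1\le\min(\frac12,\min l)$ such that, for small $\epsilon$,
$$\epsilon h^\epsilon(s,x,y)\ge y\big(\lambda(x)\cdot\zeta_j-\kappa\langle\zeta_j\rangle\big)$$
whenever $x\in\partial G$, $0\le y\le\theta_1$ and $s\in(s_j,s_{j+1})$.

Let $\iota>0$ and $\hat Z=Z/(Y+\iota)$. We have $f\ge-CY-C|Z|$ and $|g|\le CY$. Itô's formula therefore gives, for $s\le s'$,
$$
\begin{aligned}
\log(Y_s+\iota)\ge{}&\log(Y_{s'}+\iota)+\int_s^{s'}\big(\tfrac14|\hat Z|^2-C\big)dr-\int_s^{s'}\hat Z\,dW\\
&+\int_s^{s'}\frac{h^\epsilon\,dk+g\,\overleftarrow{dB}}{Y+\iota}.
\end{aligned}\tag{20}
$$
We use (20) at stopping times of $\mathcal G_s=\mathcal F^W_s\vee\sigma(B,\beta)$. The backward integrand is bounded. Doob's inequality, conditionally on $(W,\beta)$, therefore controls the supremum of the backward integral under both $\mathbb P$ and $\mathbb Q$.

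First take $s'=T$, and let $s$ be the first zero of $Y$, or $T$ if there is none. Given $\beta$, the expectation of the right side is bounded below uniformly in $\iota$. So $Y$ has no zero.

Now let $\tau'$ be a stopping time with $Y\le\theta_1$ on $[t,\tau')$. Take conditional $\mathbb Q$-expectations in (20), use $\frac14|\hat Z|^2-\hat Z\cdot\alpha\ge-|\alpha|^2$, and let $\iota\to0$. We obtain
$$\log Y_t\ge\mathbb E^{\mathbb Q}\big[\log Y_{\tau'}+S_{\tau'}+I_{\tau'}\mid B,\beta\big],\tag{21}$$
where
$$I_s=\int_t^s\frac gY\,\overleftarrow{dB}-C(s-t),\qquad\mathbb E^{\mathbb Q}\sup_{t\le r\le s}|I_r|^2\le C(s-t).$$

Let $\tau'$ be the first time at which $Y\ge\theta_1$. It is at most $T$, since $l\ge\theta_1$. From (18) and (21),
$$\mathbb E|\log u^\epsilon(t,x)|^2\le C\tag{22}$$
uniformly in small $\epsilon$, grid times $t$ and $x\in\overline G$. Using $\tau'\wedge s_N$ instead gives
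$$\log Y_t\ge\log\theta_1-\mathbb E^{\mathbb Q}\Big[\sup_{s\le s_N}(-S_s)+(S_{s_N}+\log Y_{s_N})^-+\sup_{s\le s_N}|I_s|\ \Big|\ B,\beta\Big].\tag{23}$$

We let $\epsilon\to0$ along the boundary sequence, and then $N\to\infty$. The third term in the expectation tends to zero in $L^1$.

For the first term, recall that $z\ne1/a_0$ and that $\rho_j$ has no atoms for $j\ge1$. By (17), the indicators $\chi_j$, the process $S$ and the Girsanov density all converge up to step $N$, with bounded moments. In the limit, $\rho$ has drift
$$-\alpha_0\operatorname{sgn}(\lambda(x_0)\cdot\zeta_j)\,1_{\{a_0\rho_j\le1\}}$$
on $[j,j+1)$. The conditional expectation of the first term thus converges in $L^1$ to a measurable function $\Psi_N(z;\zeta)\ge0$, which depends on the sequence only through $x_0$ and $z$. These functions increase with $N$. By (18), their limit satisfies $\mathbb E\Psi(z;\zeta)\le C$.

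For the second term, note that the limiting process is uncontrolled on each step that starts outside $[0,1/a_0]$. By recurrence of the Gaussian random walk, it visits this interval at infinitely many integer times. The second bound in (18) then shows that $S_{s_N}\to\infty$ in $\mathbb Q$-probability in the iterated limit. By (3) and (22), $\log Y_{s_N}$ is bounded in $L^2(\mathbb Q)$. So is $S_{s_N}^-$, by (18). Hence the second term tends to zero in $L^1(\mathbb Q)$.

The lemma follows with $\underline U=\theta_1e^{-\Psi}$. □

**Proof of Theorem 2.2(ii).** Fix $N$, and set $\xi_{-1-j}=\zeta_j$. Let $U^N$ solve (4) at $x_0$ from time $-N$, with datum $\underline U(\cdot\,;\zeta_N,\zeta_{N+1},\dots)$. Put
$$\bar Y_r=U^N(-r,\rho_r),\qquad\mathsf d_r=\bar Y_r-Y_{t+\epsilon^2r}\qquad(0\le r\le N).$$
By (6), the process $\bar Y_r+\int_0^rF(\bar Y,\zeta)\,d\ell$ is a continuous martingale given $(B,\beta)$.

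Pass to a subsequence along which (17) holds almost surely. Conditioning on $\hat W$ and applying (3) and Lemma 4.2 at time $s_N$, we get $\mathsf d_N^+\to0$ in $L^2$.

Subtracting (2), we can write
$$\mathsf d_r=\mathsf d_N+\int_r^N\mathsf a\,\mathsf d\,d\ell^\epsilon+R_N-R_r-(\mathcal M_N-\mathcal M_r).$$
Here $\mathcal M$ is a martingale for the rescaled filtration $\mathcal G$. The coefficient $\mathsf a$ is a difference quotient of $F$, so $|\mathsf a|\le A':=C\max_{j<N}\langle\zeta_j\rangle$. The continuous adapted remainder $R$ starts at 0 and has three parts.

* The first is $\int_0^rF(\bar Y,\zeta)\,d(\ell-\ell^\epsilon)$. It tends to zero uniformly by (17), because the integrand is piecewise continuous and both regulators are increasing.
* The second is the error from replacing $X$ by $x_0$ in $\psi$ and $\gamma$. It is at most $CA'\ell^\epsilon_N\sup|X-x_0|$.
* The third consists of the integrals of $f$, $g$ and $h$ over a time of order $\epsilon^2$. These tend to zero as well. For $f$, we use that $\mathbb E[\int_t^{s_N}|Z|^2ds\mid\beta]\le C_NA'$, by Itô's formula for $Y^2$.

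Thus $\sup|R|\to0$ in $L^2$. Apply the integrating factor $\exp\int_0^r\mathsf a\,d\ell^\epsilon$ to $\mathsf d+R$. This gives
$$\mathsf d_0^+\le\mathbb E\big[e^{A'\ell^\epsilon_N}\big(\mathsf d_N^++2\sup|R|\big)\mid B,\beta\big].$$
Restrict to bounded $A'$, and use the Gaussian tails of $\ell^\epsilon_N$ and the Cauchy–Schwarz inequality. We conclude that
$$\big(U^N(0,z)-u^\epsilon(t_\epsilon,x_\epsilon)\big)^+\to0\quad\text{in probability}.$$

The datum of $U^N$ is almost surely admissible. It is independent of $\zeta_0,\dots,\zeta_{N-1}$, and its law does not depend on $N$. By Theorem 2.1, the difference at $(0,z)$ between $U^N$ and the solution started from $1/2$ at time $-N$ tends to zero in probability. Hence $U^N(0,z)\to U^*_{x_0}(0,z)$ in probability.

This proves the lower bound in (ii). The change of unknown $y\mapsto1-y$ gives the upper bound. All the quantities lie in $[0,1]$, so the convergence holds in $L^2$. □

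### 4.3. The limiting Dirichlet problem

**Proof of the remaining assertions of Theorem 2.2.** *Continuity of $m$.* Fix $z>0$ and grid times $t_\epsilon\to T/2$. On $\partial G$, consider the functions
$$\Phi_\epsilon(x)=\mathbb E\,u^\epsilon\big(t_\epsilon,\,x+\epsilon za(x)\nabla\phi(x)\big).$$
By (ii), $\Phi_\epsilon(x_\epsilon)\to\mathbb EU^*_{x_0}(0,z)$ whenever $x_\epsilon\to x_0$. A diagonal argument shows that $x\mapsto\mathbb EU^*_x(0,z)$ is continuous.

The function $\mathbb Ev^*$ is 1-periodic with mean $m(x)$. Integration by parts in (16) therefore gives
$$|\mathbb EU^*_x(0,z)-m(x)|\le\int_0^\infty|\partial_rH(r,z)|\,dr=Cz^{-2}.$$
So $m$ is a uniform limit of continuous functions.

*The terminal time.* Fix $(t,x)\in[0,T)\times G$. The first visit to $\partial G$ almost surely does not occur exactly at $T$. Indeed, for the unreflected diffusion $\tilde X$,
$$\phi(\tilde X_T)=\phi(\tilde X_{T-s})+\sigma^*\nabla\phi(\tilde X_{T-s})\cdot(W_T-W_{T-s})+O_{L^2}(s).$$
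By (H1), up to probability $o(1)$ as $s\to0$, the event $\{\phi(\tilde X_T)=0\}$ forces a conditionally Gaussian variable of variance at least $cs$ into a given interval of length $s^{3/4}$. This has probability $O(s^{1/4})$.

*Approaching the boundary.* Fix $R\ge1$. Let $\tau_\epsilon$ be the minimum of $\tau$ and the first grid time after $\phi(X)$ reaches $R\epsilon$. Then $\tau_\epsilon\to\tau$ almost surely. On $\{\tau=T\}$, almost surely $\tau_\epsilon=T$ and $Y^\epsilon_{\tau_\epsilon}=\Xi$ for small $\epsilon$.

On $\{\tau<T\}$, Doob's inequality shows that, outside an event of probability at most $C/R^2$, the time $\tau_\epsilon$ is a grid time and
$$R/2\le\phi(X_{\tau_\epsilon})/\epsilon\le2R.$$
Condition on $W$, and apply (3) and (ii) along subsequences. Fatou's lemma gives
$$\limsup_{\epsilon\to0}\mathbb E|Y^\epsilon_{\tau_\epsilon}-\Xi|^2\le\frac C{R^2}+\mathbb E\big[\varpi_R(X_\tau);\tau<T\big],\tag{24}$$
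where
$$\varpi_R(x')=\sup_{z\ge R/(2a(x'))}\mathbb E|U^*_{x'}(0,z)-m(x')|^2.$$
By Theorem 2.1 and dominated convergence, the right side of (24) tends to zero as $R\to\infty$.

*Conclusion.* Let $(Y,Z)$ solve (5). By continuity of $Y$, we have $Y_{\tau_\epsilon}\to Y_\tau=\Xi$ in $L^2$. On $[t,\tau_\epsilon]$ the local time vanishes, so (2) and (5) have the same Lipschitz coefficients.

Apply Itô's formula to $e^{Cs}|Y^\epsilon_s-Y_s|^2$ on this interval. Since $\tau_\epsilon$ is a stopping time of $W$, both stochastic integrals have mean zero. We obtain
$$\mathbb E|u^\epsilon(t,x)-u(t,x)|^2+\mathbb E\int_t^{\tau_\epsilon}|Z^\epsilon_s-Z_s|^2ds\le C\,\mathbb E|Y^\epsilon_{\tau_\epsilon}-Y_{\tau_\epsilon}|^2,$$
with $C$ independent of $\epsilon$ and $R$. Letting $\epsilon\to0$ and then $R\to\infty$ proves (i). □
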